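\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{innerthm}{Theorem}
\newenvironment{namedthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\K}{\mathbf{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\Sbs}{\operatorname{gS}^{\mathrm{bs}}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ext}{\trianglelefteq}
\newcommand{\Bot}{\operatorname{bot}}
\newcommand{\Top}{\operatorname{top}}
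\newcommand{\dnf}{\downarrow}

\title{Categorical good frames extend to all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the assumption of weak successfulness from two parts of Shelah's theory of good frames in abstract elementary classes (AECs): the passage to a type-full frame, and the invariance of dimension.

\begin{namedthm}{\ref{main}}
Let $\s$ be a good $\lambda$-frame on an AEC $\K$. Then $\K$ is $\lambda$-superstable. Moreover, if $\K$ is categorical in $\lambda$, then $\s$ extends to a type-full good $\lambda$-frame on $\K$.
\end{namedthm}

Categoricity cannot be omitted from the second statement. We also show that, in every good frame, independence of a sequence does not depend on its order, and two maximal independent subsets of a set are both finite or have the same cardinality. Boney and Vasey had obtained these conclusions under tameness. All proofs are in ZFC and use amalgamation only in $\lambda$.
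\end{abstract}

\maketitle

\section{Introduction}

Good $\lambda$-frames were introduced by Shelah \cite[Chapter II]{sh09} as a local counterpart of superstability for abstract elementary classes. A good frame provides a non-forking relation on models of size $\lambda$, but only for a designated family of \emph{basic} types. This family need only be dense: every proper extension of a model must realise one of its members. A frame is \emph{type-full} if all non-algebraic types are basic. Shelah's construction of a frame from categoricity \cite[II.3]{sh09} does not give a type-full one, and the axioms appear to say very little about the remaining types.

This raises the question of whether non-forking can be extended to them. Shelah showed that it can when the frame is \emph{weakly successful}, that is, when every basic type is represented by a uniqueness triple \cite[III.9.6]{sh09}. He derives that property from weak instances of GCH and a bound on the number of models in $\lambda^{++}$. It is a real restriction, since it fails for a categorical frame in the Hart--Shelah example \cite{bv18}. Boney and Vasey discuss the extension problem in \cite[\S 3]{bv17}. They point out that, even for Shelah's own frame, it is not clear that an extension exists until weak successfulness has been established. They also report an example of a good frame with no type-full extension \cite[\S 1]{bv17}.

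We show that categoricity in $\lambda$ is enough. Without categoricity, the frame still controls non-splitting for all types.

\begin{namedthm}{\ref{main}}
Let $\s$ be a good $\lambda$-frame on an AEC $\K$. Then $\K$ is $\lambda$-superstable. Moreover, if $\K$ is categorical in $\lambda$, then $\s$ extends to a type-full good $\lambda$-frame on $\K$.
\end{namedthm}

The theory of dimension has a similar history. Shelah developed it for weakly successful frames \cite[III.5]{sh09}. Jarden and Sitton replaced his assumptions, including stability, by a continuity hypothesis on independence \cite{js13}. Boney and Vasey proved that the independent sequences of a good frame $\s$ form a frame $\s^{<\lambda^+}$ satisfying all the axioms except possibly symmetry. They used tameness to obtain symmetry, and with it the invariance of dimension \cite[Theorem 1.1]{bv17}. For good frames, none of these extra hypotheses is needed.

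\begin{namedthm}{\ref{dimension}}
In any good $\lambda$-frame $\s$:
\begin{enumerate}
\item every rearrangement of an independent sequence is independent;
\item $\s^{<\lambda^+}$ has symmetry;
\item any two maximal independent subsets of a given set are both finite or have the same cardinality.
\end{enumerate}
\end{namedthm}

Uniqueness triples give a canonical amalgam of two models. We work instead with \emph{towers}, which were invented to compare limit models \cite{sv99, van06, gvv16}. Our towers have non-forking built into their ordering, as in \cite{vas19, bma25, bea25}. We take three devices from these papers: extending a tower so that a given independent element lies in its bottom model, the closed unbounded set argument that produces reduced extensions, and the interleaving of fullness with a second closure condition.

Two further ideas are needed. First, an extension of a tower is far from unique, so it does not determine the type of a non-basic element. Nevertheless, stability lets us reach a tower beyond which this type never splits again. This gives local character along chains of universal extensions. Second, a good frame requires local character along \emph{all} chains. For this we treat global types as imaginary elements and repeat the argument for them. We then show that whenever a global type is not based on a model, a single basic element detects this. The continuity axiom of the original frame can be applied to that element.

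Section \ref{prelim} collects background. Section \ref{mainsec} proves Theorem \ref{main}, following the plan in Subsection \ref{outline}. Section \ref{apps} applies the tower lemmas to independence and dimension.

\section{Preliminaries}\label{prelim}

We assume familiarity with AECs and Galois types, as in \cite[Chapter II]{sh09}.

\subsection{Notation}

Throughout, $\K$ is an AEC with strong substructure relation $\leq$, and $\lambda \geq \operatorname{LS}(\K)$. We write $\gS(M)$ for the set of Galois types of singletons over $M$. A \emph{chain} is an increasing continuous sequence in $\K_\lambda$, with repetitions allowed. Chains have length less than $\lambda^+$ unless stated otherwise, and $\delta$ always denotes a limit ordinal.

We will use the following standard observation twice.

\begin{fact}\label{club}
If $\langle M_\xi : \xi<\lambda^+\rangle$ and $\langle P_\xi : \xi<\lambda^+\rangle$ are chains with $M_\xi \leq P_\xi$, then $M_{\xi+1}\cap P_\xi = M_\xi$ for some $\xi$.
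\end{fact}

Indeed, the set of $\xi$ with $P_\xi \cap \bigcup_{\zeta<\lambda^+} M_\zeta = M_\xi$ is closed and unbounded.

\subsection{Good frames}

\begin{definition}[{\cite[II.2.1]{sh09}}]
A \emph{good $\lambda$-frame} $\s$ on $\K$ consists of sets $\Sbs(M)$ of non-algebraic \emph{basic} types, and a relation ``$p \in \Sbs(N)$ does not fork over $M$'', for $M \leq N$ in $\K_\lambda$. Both are invariant under isomorphisms, and the following hold.
\begin{enumerate}
\item $\K_\lambda$ is non-empty and has amalgamation, joint embedding, and no maximal models. Also $|\Sbs(M)| \leq \lambda$ for all $M\in\K_\lambda$.
\item \emph{Density:} if $M \leq N$ and $M \neq N$, some element of $N$ realises a basic type over $M$.
\item \emph{Monotonicity:} if $M \leq M' \leq N' \leq N$ and $p \in \Sbs(N)$ does not fork over $M$, then $p\restriction N'$ is basic and does not fork over $M'$.
\item \emph{Extension and uniqueness:} if $M \leq N$, each $p \in \Sbs(M)$ has exactly one extension in $\Sbs(N)$ that does not fork over $M$.
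\item \emph{Local character:} if $\langle M_i : i \leq \delta\rangle$ is a chain, each $p \in \Sbs(M_\delta)$ does not fork over some $M_i$ with $i<\delta$.
\item \emph{Continuity:} for such a chain, if $p \in \gS(M_\delta)$ and $p \restriction M_i$ does not fork over $M_0$ for every $i<\delta$, then $p$ is basic and does not fork over $M_0$.
\item \emph{Symmetry:} if $a \in N$ has a basic type over $M$ and $\gtp(b/N)$ does not fork over $M$, then, in an extension of the ambient model, there is $N' \geq M$ containing $b$ such that $\gtp(a/N')$ does not fork over $M$.
\end{enumerate}
A frame $\mathfrak t$ on $\K$ \emph{extends} $\s$ if each $\s$-basic type is $\mathfrak t$-basic and has the same non-forking extensions in both frames.
\end{definition}

Transitivity of non-forking follows from (3) and (4). Shelah also requires a superlimit model in $\K_\lambda$. We do not use this, and it is automatic under categoricity.

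\begin{hypothesis}
From now on, $\s$ is a good $\lambda$-frame on $\K$.
\end{hypothesis}

\subsection{Limit models}

For $M\leq N$ in $\K_\lambda$, we call $N$ \emph{universal over $M$} if every extension of $M$ in $\K_\lambda$ embeds into $N$ over $M$. A chain is \emph{universal} if each $M_{i+1}$ is universal over $M_i$. If $\langle M_i : i \leq \delta\rangle$ is a universal chain, then $M_\delta$ is \emph{limit over $M_0$}. By amalgamation, both notions are preserved when the base is decreased.

\begin{fact}[{\cite[II.4.2, II.4.8]{sh09}}]\label{limits}
$\K$ is stable in $\lambda$. Limit models exist over every $M \in \K_\lambda$, and any two of them are isomorphic over $M$.
\end{fact}

Let $\mon$ be the union of a universal chain of length $\lambda^+$. From here on, a \emph{model} is a strong submodel of $\mon$ of size $\lambda$, and elements come from $\mon$. Every extension in $\K_\lambda$ of a model embeds into $\mon$ over it, and every isomorphism between models extends to an automorphism of $\mon$.

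Let $G = \operatorname{Aut}(\mon)$, and let $G_M$ be the pointwise stabiliser of $M$. Types over $M$ correspond to $G_M$-orbits. We write $a \dnf_M N$ if $\gtp(a/N)$ is basic and does not fork over $M$.

The usual back and forth argument for limit models of equal length \cite[1.3.6]{sv99} gives the following.

\begin{fact}\label{baf}
Let $\delta$ be regular, and let $\langle M_j : j \leq \delta\rangle$ and $\langle N_j : j \leq \delta\rangle$ be universal chains with $M_0=N_0$. Then some $g \in G_{M_0}$ maps $M_\delta$ onto $N_\delta$ and maps each $M_j$, $j<\delta$, into some $N_{j'}$, $j'<\delta$.
\end{fact}

\subsection{Splitting}

Let $M\leq N$. The type $\gtp(a/N)$ \emph{splits over $M$} if there are $g \in G_M$ and a model $N_1\geq M$ such that $N_1$ and $g[N_1]$ are contained in $N$, and $ga$ and $a$ have different types over $g[N_1]$. This is $\lambda$-splitting in the sense of \cite{sh99}.

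\begin{definition}
$\K$ is \emph{$\lambda$-superstable} if it is stable in $\lambda$, the class $\K_\lambda$ is non-empty with amalgamation, joint embedding and no maximal models, and the following holds. For every universal chain $\langle M_i : i \leq \delta\rangle$, each $p \in \gS(M_\delta)$ does not split over some $M_i$ with $i<\delta$.

A type $\gtp(a/N)$ \emph{does not $\lambda$-fork over $M\leq N$}, written $a \dnf^*_M N$, if it does not split over some $M_0$ over which $M$ is universal.
\end{definition}

The relation $\dnf^*$ is invariant and monotone.

\begin{fact}[\cite{van06}, {\cite[Theorem 2.16]{vas17}}]\label{vasey}
Suppose $\K$ is $\lambda$-superstable and $M \leq N$ are limit models. Then each $p \in \gS(M)$ has exactly one extension in $\gS(N)$ that does not $\lambda$-fork over $M$.
\end{fact}

Existence is VanDieren's extension property for splitting, and uniqueness is due to Vasey. As before, transitivity of $\dnf^*$ on limit models follows. The next lemma is also known; compare \cite{bgkv16, vas17}.

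\begin{lemma}\label{agree}
Suppose $\K$ is $\lambda$-superstable and $M \leq N$ are limit models.
\begin{enumerate}
\item If $a \dnf^*_M N$ and $a \in N$, then $a \in M$.
\item If $\gtp(a/M)$ is basic, then $a \dnf_M N$ if and only if $a \dnf^*_M N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M_0$ witness $a \dnf^*_M N$, and take $g \in G_{M_0}$ with $g[N] \leq M$. Then $a$ and $ga \in g[N]$ have the same type over $g[N]$, so $a = ga \in M$.

(2) Suppose $a \dnf_M N$. By local character and transitivity, $a \dnf_{M_0} N$ for some $M_0$ over which $M$ is universal. Invariance and uniqueness in $\s$ show that $\gtp(a/N)$ does not split over $M_0$. The converse now follows from extension in $\s$ and Fact \ref{vasey}.
\end{proof}

\section{Main result}\label{mainsec}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $\s$ be a good $\lambda$-frame on an AEC $\K$. Then $\K$ is $\lambda$-superstable. Moreover, if $\K$ is categorical in $\lambda$, then $\s$ extends to a type-full good $\lambda$-frame on $\K$.
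\end{theorem}

\subsection{An outline of the proof}\label{outline}

The new frame will be $\dnf^*$, restricted to non-algebraic types. We proceed in four steps.
\begin{enumerate}
\item We develop towers of basic elements, and show that the top of a \emph{full} tower is universal over its bottom (Subsections \ref{towers}--\ref{fullsec}).
\item We build a full tower in which the type of each element of the top has stopped splitting, however the tower is extended. This gives superstability (Subsection \ref{settledsec}).
\item Amalgamating two such towers gives symmetry (Subsection \ref{symsec}).
\item We apply step (2) to global types to obtain local character along arbitrary chains (Subsections \ref{chainsec} and \ref{finalsec}).
\end{enumerate}
Categoricity is used only in steps (3) and (4).

\subsection{Comments on categoricity}

The following example shows that the second statement of Theorem \ref{main} can fail without categoricity. It is not used later.

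\begin{example}
Consider structures with disjoint unary predicates $P$ and $R$, not necessarily covering the universe, and an equivalence relation on $P$. Require that either $P=R=\varnothing$, or $R \neq \varnothing$ and there are exactly two equivalence classes. Order these structures by inclusion.

Declare every non-algebraic type basic, except the type of an element of $P$ over a model in which $P$ is empty. Say that $p$ does not fork over $M$ if $p$ is non-algebraic and $p \restriction M$ is basic. This is a good $\lambda$-frame. In particular, density holds because an extension that makes $P$ non-empty must add an element to $R$.

Now let $P$ be empty in $M$, and let $N \geq M$ have two classes of equal size. The non-basic type over $M$ of an element of $P$ has exactly two non-algebraic extensions to $N$, and an automorphism of $N$ over $M$ exchanges them. So this class carries no type-full good $\lambda$-frame.
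\end{example}

\subsection{Towers}\label{towers}

\begin{definition}
A \emph{tower} is a sequence $\T = \langle M_i : i \leq \alpha\rangle^\frown\langle a_i : i \in X\rangle$, where $\langle M_i : i \leq \alpha\rangle$ is a chain, $X \subseteq \alpha$, and each $a_i \in M_{i+1}$ has a basic type over $M_i$. We call $\alpha$ its \emph{length} and $X$ its \emph{support}. Put $\Bot\T = M_0$ and $\Top\T = M_\alpha$.

A tower $\T' = \langle M'_i : i \leq \alpha\rangle^\frown\langle a'_i : i \in X'\rangle$ \emph{extends} $\T$, written $\T \ext \T'$, if $X \subseteq X'$, $M_i \leq M_i'$ for all $i\leq\alpha$, and
\[ a'_i = a_i \quad\text{and}\quad a_i \dnf_{M_i} M_i' \qquad\text{for all } i \in X. \]
\end{definition}

The relation $\ext$ is transitive. Unions of towers are taken coordinatewise. By the continuity axiom, the union of a continuous $\ext$-increasing sequence of length less than $\lambda^+$ is a tower extending each member. In every recursion below, we take unions at limit stages.

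\subsection{Extending towers}

The first lemma is the good frame version of the tower extension lemmas of \cite{vas19, bma25, bea25}.

\begin{lemma}\label{extend}
Let $\T = \langle M_i : i \leq \alpha\rangle^\frown\langle a_i : i \in X\rangle$ be a tower.
\begin{enumerate}
\item If $M_0 \leq N$, then $\T$ has an extension with support $X$ whose bottom is $g[N]$ for some $g \in G_{M_0}$.
\item If $b \dnf_{M_0} M_\alpha$, then $\T$ has an extension with support $X$ whose bottom contains $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we build a chain $\langle P_i : i \leq \alpha\rangle$ and an increasing continuous sequence of embeddings $f_i : M_i \to P_i$, with $f_0$ the inclusion, such that
\[ f_{i+1}(a_i) \dnf_{f_i[M_i]} P_i \qquad (i \in X). \]
If $f \in G$ extends $f_\alpha$, the models $f^{-1}[P_i]$ then give an extension of $\T$. At successor stages, $P_{i+1}$ is any model containing $P_i \cup f_{i+1}[M_{i+1}]$.

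(1) Let $P_0=N$. If $i \in X$, choose $f_{i+1}$ sending $a_i$ to a realisation of the non-forking extension of $f_i(\gtp(a_i/M_i))$ to $P_i$. Otherwise extend $f_i$ arbitrarily.

(2) Let $P_0$ contain $M_0 \cup \{b\}$. We also require that each $f_i$ extend to an automorphism fixing $b$. By uniqueness, this is equivalent to $b \dnf_{M_0} f_i[M_i]$, so it is preserved at limits by continuity.

Given $f_i$, let $h$ be such an automorphism. If $i \notin X$, put $f_{i+1} = h \restriction M_{i+1}$. Suppose $i \in X$. Since $b \dnf_{M_i} M_{i+1}$, symmetry gives $Q \geq M_i$ with $b \in Q$ and $a_i \dnf_{M_i} Q$. Let $d$ realise the non-forking extension of $h(\gtp(a_i/Q))$ to a model containing $P_i \cup h[Q]$. Choose $h' \in G_{h[Q]}$ with $h'h(a_i) = d$. Then $h'h$ extends $f_i$ and fixes $b$, and $d \dnf_{f_i[M_i]} P_i$ by transitivity. Put $f_{i+1} = h'h \restriction M_{i+1}$.

Finally, choose $f$ fixing $b$. Then $b \in f^{-1}[P_0]$.
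\end{proof}

If $k\leq\alpha$ is a successor ordinal, we may apply the lemma to the part of $\T$ from $M_k$ onwards and leave the earlier models unchanged. The result is an extension of $\T$. We do this in the next two proofs.

\begin{lemma}\label{insert}
Let $\T$ be as above, $k \in \alpha \setminus X$, and $p \in \Sbs(M_k)$. Then $\T$ has an extension with support $X \cup \{k\}$ whose new element realises the non-forking extension of $p$ to $M_\alpha$.
\end{lemma}

\begin{proof}
Let $a_k$ realise that extension. Apply Lemma \ref{extend}(2), with $b=a_k$, from $M_{k+1}$ onwards.
\end{proof}

The next lemma is a variant of the theorem that reduced towers are continuous.

\begin{lemma}\label{cover}
If $\T$ has limit length and $N$ is a model, then $\T$ has an extension with the same support whose top contains $N$.
\end{lemma}

\begin{proof}
Suppose not. For $\xi<\lambda^+$, we build increasing towers $\T^\xi$ with the support of $\T$, and a chain of models $P_\xi \geq \Top\T^\xi$. Start with $\T^0=\T$ and $P_0 \geq N$.

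By assumption $P_\xi \neq \Top\T^\xi$, so some $d \in P_\xi$ has a basic type over $\Top\T^\xi$. By local character, this type does not fork over the $k$th model of $\T^\xi$, for some successor $k$. Apply Lemma \ref{extend}(2) from that model onwards to get $\T^{\xi+1}$ with $d \in \Top\T^{\xi+1}$. Let $P_{\xi+1}$ contain $P_\xi \cup \Top\T^{\xi+1}$. The resulting chains contradict Fact \ref{club}.
\end{proof}

\subsection{Full towers}\label{fullsec}

\begin{definition}
A tower $\langle M_i : i \leq \lambda\rangle^\frown\langle a_i : i \in X\rangle$ is \emph{full} if for all $i<\lambda$ and $p \in \Sbs(M_i)$, there are $\lambda$ many $k \in X$ with $k\geq i$ such that $a_k$ realises the non-forking extension of $p$ to $M_k$.
\end{definition}

The following is essentially \cite[II.4.3]{sh09}. We include the short argument.

\begin{lemma}\label{full}
The top of a full tower is universal over its bottom.
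\end{lemma}

\begin{proof}
Choose pairwise disjoint sets $Y(i,p)$, each consisting of $\lambda$ witnesses to fullness for $(i,p)$. Given $N \geq M_0$, we build a chain $\langle N_k : k \leq \lambda\rangle$ and increasing embeddings $f_k : M_k \to N_k$, starting with the inclusion into $N_0=N$.

Once $N_i$ is defined, fix a surjection $k \mapsto c_k$ from $Y(i,p)$ onto $N_i$, for each $p\in\Sbs(M_i)$. At stage $k$, if $c_k$ is defined and realises $f_k(\gtp(a_k/M_k))$, arrange that $f_{k+1}(a_k) = c_k$. Otherwise extend $f_k$ arbitrarily.

It suffices to show that $f=f_\lambda$ is onto $N_\lambda$. If not, density and local character give $i<\lambda$ and $c \in N_i$ with $c \dnf_{f[M_i]} f[M_\lambda]$. Let $p = f^{-1}(\gtp(c/f[M_i]))$, and take $k \in Y(i,p)$ with $c_k=c$. By uniqueness, $c$ realises $f_k(\gtp(a_k/M_k))$. Hence $c = f(a_k)$, although basic types are non-algebraic.
\end{proof}

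\subsection{Sorts and settled towers}\label{settledsec}

We will need the results of this subsection both for elements and for global types. The following definition covers the two cases.

\begin{definition}\label{sortdef}
A \emph{sort} is a set $E$ with an action of $G$, together with a subset $E(M)$ for each model $M$, such that:
\begin{enumerate}
\item $|E(M)| \leq \lambda$, and $E$ is the union of the sets $E(M)$;
\item $gE(M) = E(g[M])$ for $g \in G$, and $E(M) \subseteq E(N)$ whenever $M \leq N$;
\item $E(M_\delta) = \bigcup_{i<\delta} E(M_i)$ for every \emph{universal} chain $\langle M_i : i \leq \delta\rangle$.
\end{enumerate}
For $e,e' \in E$, write $e \equiv_M e'$ if they lie in the same $G_M$-orbit. For $M \leq N$, say that $(e,N)$ \emph{splits over $M$} if there are $g \in G_M$ and $N_1 \geq M$ with $N_1, g[N_1] \leq N$ and $ge \not\equiv_{g[N_1]} e$.
\end{definition}

The \emph{home sort} is $E=\mon$ with $E(M)=M$. There we recover the usual notion of splitting. In any sort, non-splitting is preserved when the base is increased. If $N$ is universal over $M$, then every $\equiv_M$-class meets $E(N)$. In particular, there are at most $\lambda$ such classes.

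Fix a sort $E$. The next lemma is Shelah's tree argument \cite[3.3]{sh99}.

\begin{lemma}\label{tree}
There are no $e \in E$ and chain $\langle M_i : i \leq \lambda\rangle$ such that $(e,M_{i+1})$ splits over $M_i$ for every $i<\lambda$.
\end{lemma}

\begin{proof}
Suppose $g_i$ and $N_i$ witness the splitting at $i$. Let $\sigma \leq \lambda$ be least with $2^\sigma>\lambda$. For $i \leq \sigma$ and $\eta \in {}^i2$, define embeddings $f_\eta : M_i \to \mon$, increasing and continuous along branches. Given $f_\eta$, extend it to $h_\eta \in G$. If $i<\sigma$, put
\[ f_{\eta^\frown 0} = h_\eta \restriction M_{i+1}, \qquad f_{\eta^\frown 1} = h_\eta g_i \restriction M_{i+1}. \]
As $2^{<\sigma} \leq \lambda$, one model $P$ contains the ranges of all $f_\eta$ with $\eta \in {}^{<\sigma}2$.

Suppose $\nu,\nu' \in {}^\sigma 2$ extend $\eta^\frown 0$ and $\eta^\frown 1$ respectively, where $\eta$ has length $i$. The model $L = h_\eta g_i[N_i]$ lies in the ranges of both $f_{\eta^\frown 0}$ and $f_{\eta^\frown 1}$. Therefore
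\[ h_\nu e \equiv_L h_\eta e \not\equiv_L h_\eta g_i e \equiv_L h_{\nu'} e. \]
This gives $2^\sigma$ classes of $\equiv_P$, a contradiction.
\end{proof}

\begin{lemma}\label{settleone}
For every tower $\T$ and $e \in E$, there is an extension $\T'$ of $\T$ with the same support such that $(e,\Bot\T'')$ does not split over $\Bot\T'$ whenever $\T' \ext \T''$.
\end{lemma}

\begin{proof}
Otherwise, every extension $\T'$ with the support of $\T$ has a further extension $\T''$ for which splitting occurs. By forgetting its additional elements, we may take $\T''$ to have the same support. Repeating this $\lambda$ times, we obtain a chain of bottoms contradicting Lemma \ref{tree}.
\end{proof}

\begin{definition}
Let $\langle N_j : j \leq \delta\rangle$ be a universal chain. A tower $\T$ is \emph{$E$-settled over} this chain if:
\begin{enumerate}
\item $\Bot\T = N_\delta$, and $\Top\T$ is universal over $N_\delta$;
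\item for each $e \in E(\Top\T)$ there is $j<\delta$ such that $(e,\Bot\T')$ does not split over $N_j$ whenever $\T \ext \T'$.
\end{enumerate}
\end{definition}

This property of $\T$ is preserved by the elements of $G_{N_\delta}$.

\begin{proposition}\label{settled}
There is an $E$-settled tower over every universal chain $\langle N_j : j \leq \delta\rangle$.
\end{proposition}

\begin{proof}
Passing to a cofinal subchain, we may assume that $\delta$ is regular. Partition $\lambda$ into sets $X_{j,i,\varepsilon}$ of size $\lambda$, for $j<\delta$ and $i,\varepsilon<\lambda$.

We build increasing towers $\T^j$, $j \leq \delta$, of length $\lambda$, with models $M^j_i$. The support of $\T^j$ will lie in the union of the sets $X_{j',i,\varepsilon}$ with $j'<j$. Let $\T^0$ have empty support and all its models equal to $N_0$. To obtain $\T^{j+1}$, extend $\T^j$ in three rounds.
\begin{enumerate}
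\item[(a)] For each $i<\lambda$, list $\Sbs(M^j_i)$ as $\{p_{j,i,\varepsilon} : \varepsilon<\lambda\}$, allowing repetitions. For each $k \in X_{j,i,\varepsilon}$ with $k \geq i$, use Lemma \ref{insert} to add at position $k$ a realisation of a non-forking extension of $p_{j,i,\varepsilon}$. This takes $\lambda$ steps.
\item[(b)] Use Lemma \ref{extend}(1) to make the bottom universal over $\Bot\T^j$. Then use Lemma \ref{cover} to make the top universal over $\Top\T^j$.
\item[(c)] Apply Lemma \ref{settleone} to each $e \in E(\Top\T^j)$ in turn.
\end{enumerate}

We claim that $\T^\delta$ is full. Let $i<\lambda$ and $p \in \Sbs(M^\delta_i)$. By local character, $p$ is the non-forking extension of some $p_{j,i,\varepsilon}$. If $k \in X_{j,i,\varepsilon}$ and $k \geq i$, then $a_k$ realises $p_{j,i,\varepsilon}$, and $a_k \dnf_{M^j_i} M^\delta_k$ by transitivity. By uniqueness, $a_k$ realises the non-forking extension of $p$ to $M^\delta_k$. This proves the claim. So $\Top\T^\delta$ is universal over $\Bot\T^\delta$, by Lemma \ref{full}.

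By (b), the tops form a universal chain. Hence each $e \in E(\Top\T^\delta)$ lies in $E(\Top\T^j)$ for some $j<\delta$. By (c), $(e,\Bot\T')$ does not split over $\Bot\T^{j+1}$ for any extension $\T'$ of $\T^\delta$. The bottoms also form a universal chain starting at $N_0$. The image of $\T^\delta$ under an automorphism given by Fact \ref{baf} is therefore as required.
\end{proof}

\begin{corollary}\label{superstable}
If $\langle N_j : j \leq \delta\rangle$ is a universal chain and $e \in E$, then $(e,N_\delta)$ does not split over some $N_j$ with $j<\delta$. In particular, $\K$ is $\lambda$-superstable.
\end{corollary}

\begin{proof}
Let $\T$ be $E$-settled over the chain. Some $G_{N_\delta}$-conjugate of $e$ lies in $E(\Top\T)$, and we apply the definition to it with $\T'=\T$. For the last statement, use the home sort and Fact \ref{limits}.
\end{proof}

\subsection{Symmetry}\label{symsec}

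\begin{hypothesis}
For the rest of Section \ref{mainsec}, $\K$ is categorical in $\lambda$.
\end{hypothesis}

Every model is now a limit model, so Fact \ref{vasey} and Lemma \ref{agree} apply to all models. By Proposition \ref{settled} for the home sort, each model $M$ is the bottom of a tower $\T$ whose top is universal over $M$ and which satisfies
\begin{equation}\label{star}
c \dnf^*_M \Bot\T' \qquad\text{whenever } c \in \Top\T \text{ and } \T \ext \T'.
\end{equation}
We amalgamate two copies of this tower in a rectangle, in the manner of \cite[II.4]{sh09}.

\begin{lemma}\label{square}
For every model $M$ there are models $A$ and $B$, both universal over $M$, such that $a \dnf^*_M B$ for all $a \in A$, and $b \dnf^*_M A$ for all $b \in B$.
\end{lemma}

\begin{proof}
Let $\T = \langle M_j : j \leq \alpha\rangle^\frown\langle a_j : j \in X\rangle$ be as in \eqref{star}, and let $A=M_\alpha$. We build increasing towers $\T^j$ and increasing embeddings $f_j : M_j \to \Bot\T^j$, for $j \leq \alpha$. We start with $\T^0=\T$ and $f_0=\operatorname{id}_M$, and require that
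\[ f_{j+1}(a_j) \dnf_{f_j[M_j]} \Top\T^j \qquad (j \in X). \]

If $j \in X$, let $c$ realise the non-forking extension of $f_j(\gtp(a_j/M_j))$ to $\Top\T^j$. Lemma \ref{extend}(2) gives an extension $\T'$ of $\T^j$ with $c \in \Bot\T'$. Extend $f_j$ to $h \in G$ with $h(a_j)=c$. If $j \notin X$, let $\T'=\T^j$, and let $h\in G$ be any extension of $f_j$.

In either case, apply Lemma \ref{extend}(1) to $\T'$ and a model containing $\Bot\T' \cup h[M_{j+1}]$. This gives $\T^{j+1}$ and $g \in G_{\Bot\T'}$ with $gh[M_{j+1}] \leq \Bot\T^{j+1}$. Put $f_{j+1} = gh \restriction M_{j+1}$.

Extend $f_\alpha$ to $f \in G_M$, and let $B=f[A]$. Since $B \leq \Bot\T^\alpha$, \eqref{star} gives $a \dnf^*_M B$ for $a \in A$. On the other hand,
\[ \langle \Top\T^j : j \leq \alpha\rangle^\frown\langle f(a_j) : j \in X\rangle \]
is an extension of $f[\T]$ with bottom $A$. So \eqref{star} for $f[\T]$ gives $b \dnf^*_M A$ for $b \in B$.
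\end{proof}

\begin{corollary}\label{symmetry}
Let $M \leq N$.
\begin{enumerate}
\item If $M \leq Q$, there is $g \in G_M$ such that $c \dnf^*_M g[N]$ for all $c \in Q$.
\item If $a \in N$ and $b \dnf^*_M N$, there is $N' \geq M$ with $b \in N'$ and $a \dnf^*_M N'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $A$ and $B$ from Lemma \ref{square}. For (1), move this pair over $M$ so that $Q \leq A$, and embed $N$ into $B$ over $M$.

For (2), move the pair so that $N \leq A$. Let $b' \in B$ realise $\gtp(b/M)$. By Fact \ref{vasey}, $b'$ and $b$ have the same type over $N$. Take $g \in G_N$ with $gb'=b$, and let $N'=g[B]$.
\end{proof}

\subsection{From universal chains to arbitrary chains}\label{chainsec}

Fix a sort $E$ again. We will show that Definition \ref{sortdef}(3) holds for every chain. The main step is Lemma \ref{detect}.

\begin{lemma}\label{conjugate}
Suppose $M \leq N$ are both limit over $M_0$, and $(e,N)$ does not split over $M_0$. Then some element of $G$ fixes $e$ and maps $N$ onto $M$.
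\end{lemma}

\begin{proof}
By Fact \ref{limits}, there is $g \in G_{M_0}$ with $g[N]=M$. Non-splitting gives $ge \equiv_M e$. Compose $g$ with an element of $G_M$ taking $ge$ to $e$.
\end{proof}

Say that $z\in\mon$ \emph{detects $e$ over $M$} if $\gtp(z/M)$ is basic, and $z \dnf_M N$ fails for every $N \geq M$ with $e \in E(N)$.

\begin{lemma}\label{detect}
If $e \in E \setminus E(M)$, then some element detects $e$ over $M$.
\end{lemma}

\begin{proof}
Suppose not, and let
\[ \mathcal{G} = \{ g[M] : g \in G,\ ge=e \}. \]
If $M' \in \mathcal{G}$, then $e \notin E(M')$, and no element detects $e$ over $M'$.

\smallskip
\textbf{Claim 1.} Let $\langle M_j : j \leq \delta\rangle$ be a chain such that, for all $j<\delta$, $M_j \in \mathcal{G}$ and $M_{j+1}$ is limit over $M_j$. Then $M_\delta \in \mathcal{G}$.

By Corollary \ref{superstable}, $(e,M_\delta)$ does not split over some $M_j$. Both $M_{j+1}$ and $M_\delta$ are limit over $M_j$, so Lemma \ref{conjugate} proves the claim.

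\smallskip
\textbf{Claim 2.} If $M' \in \mathcal{G}$ and $\gtp(z/M')$ is basic, then some $M'' \in \mathcal{G}$ is limit over $M'$ and contains $z$.

Since $z$ does not detect $e$, there is $N \geq M'$ with $e \in E(N)$ and $z \dnf_{M'} N$. Write $M'=N_\delta$ for a universal chain $\langle N_j : j \leq \delta\rangle$, and let $\T$ be $E$-settled over it. Moving $\T$ over $M'$, we may assume that $N \leq \Top\T$. By extension and uniqueness, we may then move it over $N$ so that $z \dnf_{M'} \Top\T$.

Apply part (2) and then part (1) of Lemma \ref{extend}. We obtain an extension of $\T$ whose bottom $M''$ contains $z$ and is limit over $M'$. As $e \in E(\Top\T)$, the pair $(e,M'')$ does not split over some $N_j$ with $j<\delta$. Both $M'$ and $M''$ are limit over $N_j$. So $M'' \in \mathcal{G}$ by Lemma \ref{conjugate}, and the claim is proved.

\smallskip
Now build chains $M_\xi \leq P_\xi$, for $\xi<\lambda^+$, with $M_0=M$, $e \in E(P_0)$, and every $M_\xi \in \mathcal{G}$. Since $e \notin E(M_\xi)$, we have $M_\xi \neq P_\xi$. By density, some $z \in P_\xi$ has a basic type over $M_\xi$. Claim 2 gives $M_{\xi+1}$ containing $z$, and we let $P_{\xi+1}$ contain $P_\xi\cup M_{\xi+1}$. Claim 1 handles the limit stages. These chains contradict Fact \ref{club}.
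\end{proof}

\begin{proposition}\label{continuous}
For every chain $\langle M_i : i \leq \delta\rangle$, we have $E(M_\delta) = \bigcup_{i<\delta} E(M_i)$.
\end{proposition}

\begin{proof}
We build an increasing continuous sequence of embeddings $f_i : M_i \to \mon$ and a universal chain $\langle P_i : i \leq \delta\rangle$. Writing $L_i = f_i[M_i]$, we require:
\begin{enumerate}
\item $L_i \leq P_i$;
\item for each $i<\delta$ and $e \in E(P_i) \setminus E(L_i)$, an element $z_{i,e}$ is chosen that detects $e$ over $L_i$;
\item $z_{i,e} \dnf_{L_i} L_j$ whenever $i \leq j \leq \delta$.
\end{enumerate}

\textbf{Construction.} Start with $L_0=P_0=M_0$. Given $f_j$ and $P_j$, choose the elements $z_{j,e}$ by Lemma \ref{detect}. Let $Q \geq L_j$ contain all $z_{i,e}$ with $i \leq j$. There are at most $\lambda$ of these, and by (3) each has a basic type over $L_j$.

By Corollary \ref{symmetry}(1), we can extend $f_j$ to $f_{j+1}$ so that $c \dnf^*_{L_j} L_{j+1}$ for every $c \in Q$. Lemma \ref{agree}(2) and transitivity give (3) at $j+1$. Let $P_{j+1}$ contain $L_{j+1}$ and be universal over $P_j$. At limit stages, including $\delta$, (3) follows from the continuity axiom of $\s$.

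\textbf{Conclusion.} Let $e \in E(L_\delta) \subseteq E(P_\delta)$. Since the $P_i$ form a universal chain, $e \in E(P_i)$ for some $i<\delta$. If $e \notin E(L_i)$, then $z_{i,e}$ detects $e$ over $L_i$, which contradicts $z_{i,e} \dnf_{L_i} L_\delta$. So $E(L_\delta) = \bigcup_{i<\delta} E(L_i)$. An automorphism extending $f_\delta$ transfers this equality to the original chain.
\end{proof}

\subsection{The main theorem}\label{finalsec}

\begin{proof}[Proof of Theorem \ref{main}]
Superstability is Corollary \ref{superstable}, which did not use categoricity. Assume now that $\K$ is categorical in $\lambda$. Let $\mathfrak t$ have all non-algebraic types as its basic types, with non-forking given by $\dnf^*$.

Invariance, monotonicity and density are immediate, and the bound on the number of types is Fact \ref{limits}. Extension and uniqueness follow from Fact \ref{vasey}, and symmetry from Corollary \ref{symmetry}(2). In both cases, Lemma \ref{agree}(1) shows that the types obtained are non-algebraic. By Lemma \ref{agree}(2), $\mathfrak t$ extends $\s$. It remains to check local character and continuity.

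A \emph{global type} is a function $e$ that assigns to every model $N$ a type $e_N \in \gS(N)$, compatibly with restriction. Say that $e$ is \emph{based on $M$} if $e_N$ does not $\lambda$-fork over $M$ for any $N \geq M$. By Fact \ref{vasey}, each $p \in \gS(M)$ equals $e_M$ for exactly one global type $e$ based on $M$. By transitivity and monotonicity, if $e$ is based on $N$ and $e_N$ does not $\lambda$-fork over $M$, then $e$ is based on $M$.

Let $E(M)$ be the set of global types based on $M$, and let $E$ be the union of these sets, with the natural action of $G$. We claim that $E$ is a sort. Conditions (1) and (2) of Definition \ref{sortdef} follow from stability, invariance and monotonicity. For (3), let $\langle M_j : j \leq \delta\rangle$ be a universal chain and $e \in E(M_\delta)$. By superstability, $e_{M_\delta}$ does not split over some $M_j$. So it does not $\lambda$-fork over $M_{j+1}$, and $e \in E(M_{j+1})$.

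Now let $\langle M_i : i \leq \delta\rangle$ be any chain, and let $p \in \gS(M_\delta)$. Take $e \in E(M_\delta)$ with $e_{M_\delta}=p$. By Proposition \ref{continuous}, $e$ is based on some $M_i$ with $i<\delta$. Thus $p$ does not $\lambda$-fork over $M_i$, which proves local character.

Suppose in addition that every $p \restriction M_j$, $j<\delta$, is non-algebraic and does not $\lambda$-fork over $M_0$. Then $p$ is non-algebraic, and by transitivity through $M_i$ it does not $\lambda$-fork over $M_0$. This proves continuity.
\end{proof}

\section{Applications}\label{apps}

We now apply the tower lemmas to independence. In this section $\s$ is an arbitrary good $\lambda$-frame, and categoricity is no longer assumed.

\begin{definition}[{\cite[III.5.2]{sh09}, \cite[\S 4]{bv17}}]
Let $M \leq N$ and $\alpha<\lambda^+$. A sequence $\langle a_i : i<\alpha\rangle$ is \emph{independent from $N$ over $M$} if there is a chain $\langle M_i : i \leq \alpha\rangle$ with $N \leq M_0$, such that $a_i \in M_{i+1}$ and $a_i \dnf_M M_i$ for all $i<\alpha$. When $N=M$, we say \emph{independent over $M$}. A set is independent if some enumeration of it is.
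\end{definition}

The witnessing chain and the sequence form a tower. By transitivity, every extension of this tower is again a witness. Subsequences of independent sequences are independent.

The frame $\s^{<\lambda^+}$ of \cite{bv17} uses this relation as its non-forking relation. Its symmetry axiom reads as follows. If $\bar a$ is independent from $N$ over $M$, and $\bar b$ is a sequence in $N$ independent over $M$, then $\bar b$ is independent over $M$ from some model containing $\bar a$.

We recall some standard properties from \cite{js13, bv17}, with proofs.

\begin{lemma}\label{calculus}
Let $\bar a$ be independent from $N$ over $M$.
\begin{enumerate}
\item If $\bar b$ has the same length, is independent from $N$ over $M$, and $\gtp(a_i/M)=\gtp(b_i/M)$ for all $i$, then $g\bar a = \bar b$ for some $g \in G_N$.
\item If $N \leq P$, then $\bar a$ is independent from $g[P]$ over $M$ for some $g \in G_N$.
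\item If $M \leq N_0 \leq N$, and $\bar c$ is a sequence in $N$ independent from $N_0$ over $M$, then $\bar c^\frown \bar a$ is independent from $N_0$ over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Recursively define embeddings of the two witnessing chains into $\mon$, starting with the inclusions of their bottoms. At stage $i$, let $d_i$ realise the non-forking extension of $\gtp(a_i/M)$ to a model containing both current ranges. By uniqueness, the embeddings can be extended to send $a_i$ and $b_i$, respectively, to $d_i$. So both sequences are conjugate over $N$ to $\bar d$.

(2) Use extension to build a sequence independent from $P$ over $M$ whose entries have the same types over $M$ as those of $\bar a$. Then apply (1).

(3) Let $P \geq N$ contain a witnessing chain for $\bar c$, and take $g$ from (2). It fixes $N_0$ and $\bar c$. Follow the image of that chain by a witness that $\bar a$ is independent from $g[P]$.
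\end{proof}

\begin{proposition}\label{rearrange}
If $\langle a_i : i<\alpha\rangle$ is independent from $N$ over $M$ and $\pi : \beta \to \alpha$ is a bijection of ordinals, then $\langle a_{\pi(j)} : j<\beta\rangle$ is independent from $N$ over $M$.
\end{proposition}

\begin{proof}
Build increasing towers $\T^j$, $j \leq \beta$, of length $\alpha$ and with support $\pi[j]$. All models of $\T^0$ equal $N$. At stage $j$, use Lemma \ref{insert} to add an element $b_{\pi(j)}$ at position $\pi(j)$ that realises $\gtp(a_{\pi(j)}/M)$ and satisfies $b_{\pi(j)} \dnf_M \Top\T^j$.

The tower $\T^\beta$ witnesses that $\langle b_i : i<\alpha\rangle$ is independent from $N$ over $M$. The chain $\langle \Top\T^j : j \leq \beta\rangle$ witnesses the same for $\langle b_{\pi(j)} : j<\beta\rangle$. By Lemma \ref{calculus}(1), some element of $G_N$ sends each $b_i$ to $a_i$.
\end{proof}

The next lemma is the counterpart of the fact that, in a superstable theory, a finite tuple forks with only finitely many members of an independent set. For weakly successful frames, compare \cite[III.5]{sh09}.

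\begin{lemma}\label{finite}
Let $J$ be independent over $M$, and let $B \subseteq \mon$ be finite. Then there are a finite $F \subseteq J$ and a model $N \geq M$ containing $B \cup F$ such that $J \setminus F$ is independent from $N$ over $M$.
\end{lemma}

\begin{proof}
We use induction on $\kappa=|J|$. If $J$ is finite, take $F=J$. Otherwise, by Proposition \ref{rearrange}, there is a witnessing tower $\langle M_i : i \leq \kappa\rangle^\frown\langle a_i : i<\kappa\rangle$ for $J$. By Lemma \ref{cover} we may assume that $B \subseteq M_\kappa$. Hence $B \subseteq M_k$ for some $k<\kappa$.

Let $J_0=\{a_i : i<k\}$ and $J_1 = J \setminus J_0$. Then $J_0\subseteq M_k$, and $J_1$ is independent from $M_k$ over $M$. The induction hypothesis for $J_0$ gives a finite $F\subseteq J_0$ and a model $N'$. Let $P$ contain $M_k \cup N'$. By Lemma \ref{calculus}(2), $J_1$ is independent from $g[P]$ over $M$ for some $g \in G_{M_k}$.

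Put $N=g[N']$. Since $g$ fixes $B \cup J_0$, the model $N$ contains $B \cup F$, and $J_0 \setminus F$ is independent from $N$ over $M$. Now apply Lemma \ref{calculus}(3) to $J_0\setminus F$ and $J_1$.
\end{proof}

\begin{theorem}\label{dimension}
In any good $\lambda$-frame $\s$:
\begin{enumerate}
\item every rearrangement of an independent sequence is independent;
\item $\s^{<\lambda^+}$ has symmetry;
\item any two maximal independent subsets of a given set are both finite or have the same cardinality.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{rearrange}.

For (2), let $\bar a$ and $\bar b$ be as in the symmetry axiom. By Lemma \ref{calculus}(3), $\bar b^\frown\bar a$ is independent over $M$. By (1), so is $\bar a^\frown\bar b$. In a witnessing chain for the latter, the model reached after $\bar a$ is as required.

For (3), let $I$ and $J$ be maximal among the subsets of a set $A$ that are independent over $M$. For each finite $B \subseteq I$, apply Lemma \ref{finite} to $J$ and $B$, obtaining $F_B \subseteq J$ and $N_B$. We claim that $J$ is the union of the sets $F_B$.

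Suppose $c \in J$ lies in none of them. Then $c \dnf_M N_B$ for every finite $B \subseteq I$. So $c \notin I$, and each $B \cup \{c\}$ is independent over $M$, by Lemma \ref{calculus}(3). Now apply Lemma \ref{finite} to $I$ and $\{c\}$. We get a finite $F \subseteq I$ such that $I \setminus F$ is independent over $M$ from a model containing $F \cup \{c\}$. Since $F \cup \{c\}$ is independent, Lemma \ref{calculus}(3) shows that $I \cup \{c\}$ is independent. This contradicts the maximality of $I$ and proves the claim.

Thus $J$ is finite if $I$ is finite, and $|J| \leq |I|$ if $I$ is infinite. Exchanging $I$ and $J$ completes the proof.
\end{proof}

Boney and Vasey proved that, for a good frame $\s$, the frame $\s^{<\lambda^+}$ satisfies all their axioms for a good frame of sequences except possibly symmetry \cite[Theorem 1.1(1)]{bv17}. Theorem \ref{dimension}(2) supplies that axiom.

\begin{corollary}
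If $\s$ is a good $\lambda$-frame, then $\s^{<\lambda^+}$ is a good $(<\lambda^+,\lambda)$-frame in the sense of \cite{bv17}.
\end{corollary}

\end{document}
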